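\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\O{\Omega}
\def\eps{\varepsilon}
\def\gs{\gamma_\star}
\def\dv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\1{\mathbf{1}}

\begin{document}
\title{Shallow ice and diffusive wave equations over a fractal bed.\\ The critical H\"older exponent for well-posedness.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the obstacle problem for the equation
$\partial_tH=\dv\big(H^\alpha|\nabla(b+H)|^{p-2}\nabla(b+H)\big)+a$, with $p>1$ and $\alpha\ge1$, which describes a thin layer of ice or water over a bed $b$. The bed is only supposed to be continuous, so that it may have no slope anywhere. We construct weak solutions for every such bed, and we determine how rough the bed can be for the problem to remain well posed. If $b$ is H\"older continuous with exponent $\gs=p/(\alpha+p-1)$, or is a fractional Brownian field of index $\gs$, then the solution is unique and depends continuously on the bed. In dimension two or more, we build a bed which is H\"older continuous with every exponent less than $\gs$, and on which a uniform precipitation produces two different solutions, both being limits of solutions over Lipschitz beds. For the shallow ice approximation, the critical exponent is $1/2$ whatever the exponent in Glen's law.
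\end{abstract}

\section{Presentation of the problem}

Ice sheets, floods and unconfined aquifers are thin compared with their horizontal extent, and are commonly described by a single degenerate parabolic equation for their thickness. The bed enters this equation through its slope. Measured beds, however, are self-affine over a range of scales (see \cite{Jor17} for Greenland), and their natural idealization is a H\"older continuous function without derivative. One is then led to ask up to which roughness the equation still determines the flow. This paper answers that question in the scale of H\"older spaces.

\subsection{shallow flows over a given bed}

Let $\O$ be a bounded open subset of $\R^d$, let $T>0$ and $Q=\O\times(0,T)$. We denote by $b(x)$ the elevation of the bed, by $H(x,t)\ge0$ the thickness of the layer, and by $s=b+H$ the elevation of its surface. The horizontal flux follows the steepest descent of the surface:
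\begin{equation}\label{flux}
q=-H^\alpha A(\nabla s),\qquad A(\xi)=|\xi|^{p-2}\xi .
\end{equation}
Mass is added or removed at a rate $a(x,t)$. Since nothing can be removed from bare ground, the mass balance contains a multiplier $\lambda$, and the problem reads
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{\begin{array}{ll}
\partial_tH+\dv q=a+\lambda & \text{in }Q,\\
H\ge0,\quad\lambda\ge0,\quad\lambda H=0& \text{in }Q,\\
H=0&\text{on }\partial\O\times(0,T),\\
H(0)=H_0&\text{in }\O.
\end{array}\right.
\end{equation}
We assume throughout that
\begin{equation}\label{data}
p>1,\quad\alpha\ge1,\quad b\in C(\overline\O),\quad a\in L^\infty(Q),\quad 0\le H_0\in L^\infty(\O),
\end{equation}
and we use the exponents
\[
p'=\frac p{p-1},\qquad\theta=\frac\alpha{p-1},\qquad\beta=1+\theta,\qquad\gs=\frac p{\alpha+p-1}\in(0,1].
\]
The usual models correspond to the following values.
\begin{center}
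\begin{tabular}{l|ccc}
 & $\alpha$ & $p$ & $\gs$\\ \hline
shallow ice, Glen's law with exponent $n$ & $n+2$ & $n+1$ & $1/2$\\
diffusive wave, Manning's law & $5/3$ & $3/2$ & $9/13$\\
diffusive wave, Ch\'ezy's law & $3/2$ & $3/2$ & $3/4$\\
Dupuit--Boussinesq aquifer & $1$ & $2$ & $1$
\end{tabular}
\end{center}

If the bed is flat, the Kirchhoff transform $H^\beta$ turns the diffusion operator into a $p$-Laplacian, and the theory of Alt and Luckhaus \cite{AL83} and Otto \cite{Otto96} is available. This case is studied in \cite{CDDSV02,PT23} for ice sheets and in \cite{ASD08} for surface water. Over a non-flat bed, steady ice sheets were constructed by Jouvet and Bueler \cite{JB12}. The closest result for the evolution problem is due to B\"ogelein, Dietrich and Vestberg \cite{BDV21}. They prove existence when $a\ge0$ and $b\in W^{1,r}(\O)$ with $r>\beta(d+p)$, using the formulation of Singer and Vestberg \cite{SV18}. Liu \cite{Liu26} recently obtained a comparison principle for doubly nonlinear problems with a continuous obstacle, but for fluxes depending on the gradient only, which excludes \eqref{flux}. To our knowledge, all the results on \eqref{P} require $b$ to have a gradient in a Lebesgue space.

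\subsection{beds without a gradient}

The formulation of \cite{BDV21,SV18} involves $\nabla H^\beta$ and $H^\theta\nabla b$, and neither makes sense here. The thickness is as rough as the bed, and only the surface is smoothed by the flow (see \cite{Bue24} for this observation on real ice sheets). We therefore ask for regularity of $s$, and only where it stands above the bed.

We write $V=L^p(0,T;W^{1,p}_0(\O))$. A Lipschitz continuous function $\psi$ is called a \emph{cover} of $b$ if $\psi>b$ on $\overline\O$. Suppose that $(s-\psi)^+\in V$ for every cover $\psi$. The minimum of two covers is a cover, $b$ is a uniform limit of covers, and
$(s-\tilde\psi)^+=\big((s-\psi)^+-(\tilde\psi-\psi)\big)^+$ if $\psi\le\tilde\psi$. Hence there is a unique measurable field $\nabla s$, vanishing on $\{H=0\}$, such that
\[
\nabla(s-\psi)^+=(\nabla s-\nabla\psi)\,\1_{\{s>\psi\}}\qquad\text{for every cover }\psi .
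\]
This way of defining a gradient through truncations goes back to \cite{BBGGPV95}.

\begin{definition}[weak solution]\label{def_weak}
A nonnegative function $H\in L^\infty(Q)$ is a weak solution of \eqref{P} if
\begin{enumerate}
\item $(s-\psi)^+\in V$ for every cover $\psi$ of $b$;
\item the flux $q$ given by \eqref{flux} belongs to $L^{p'}(Q)^d$;
\item there exists $\lambda\in L^1(Q)$, with $\lambda\ge0$ and $\lambda H=0$, such that for all $\varphi\in C_c^\infty(\O\times[0,T))$,
\begin{equation}\label{weak}
\iint_Q\big(H\partial_t\varphi+q\cdot\nabla\varphi+(a+\lambda)\varphi\big)+\int_\O H_0\varphi(\cdot,0)=0 .
\end{equation}
\end{enumerate}
\end{definition}

When $b$ is Lipschitz continuous, the bounded solutions of \cite{BDV21} are weak solutions in this sense. The solutions that we construct satisfy further bounds, in which the regularity of $b$ plays no role. Set
\[
M=\|H_0\|_{L^1(\O)}+\|a\|_{L^1(Q)},\qquad \bar s=\max b+\|H_0\|_\infty+T\|a\|_\infty .
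\]

\begin{definition}[admissible solution]\label{def_adm}
A weak solution is admissible if $\lambda\le a^-$, $s\le\bar s$, $\int_\O H(t)\le M$ for a.e.\ $t$, and
\begin{equation}\label{level}
\iint_{\{k<s<l\}}H^\alpha|\nabla s|^p\le M(l-k)\qquad\text{for all }k<l .
\end{equation}
\end{definition}

The meaning of \eqref{level} is that the mass which crosses a given altitude cannot exceed the mass supplied.

\subsection{the critical roughness}

The exponent $\gs$ can be guessed as follows. On a bump of width $r$ and height $\delta$, a layer of thickness $\delta$ carries a flux of order $\delta^\alpha(\delta/r)^{p-1}$, while evacuating the precipitation requires a flux of order $r$. The bump is thus expected to be submerged if $\delta\ll r^{\gs}$, and to steer the flow if $\delta\gg r^{\gs}$. In the second case, arbitrarily small details of the bed may matter.

Our assumption for uniqueness is:
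\begin{equation}\label{R}\tag{$\mathcal R$}
\begin{array}{l}
\text{for each $\eps\in(0,1]$ there is a cover $\psi_\eps\le b+\eps$, such that the functions}\\
\text{$G_\eps=\eps^{\alpha-1}|\nabla\psi_\eps|^p$ are bounded in $L^1(\O)$ and equi-integrable.}
\end{array}
\end{equation}
It holds for all $b\in C^{0,\gs}(\overline\O)$. If $\gs<1$, it also holds almost surely for a fractional Brownian field of index $\gs$. In particular, it covers ice sheets over a Brownian relief.

We will show that an admissible solution exists over every continuous bed, and that under \eqref{R} it is the only weak solution. We will then show that, for $d\ge2$, uniqueness fails for a bed belonging to $C^{0,\gamma}$ for all $\gamma<\gs$. The two solutions in this example are limits of solutions over Lipschitz beds, so no admissibility condition which is stable under such limits can restore uniqueness. These results are gathered in Theorem~\ref{main}.

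Several tools are borrowed. The chain rule is that of \cite{AL83}, and the convergence of gradients follows Boccardo and Murat \cite{BM92}. The comparison proof uses Otto's doubling of the time variable \cite{Otto96}, and a quadratic bound on the defect of monotonicity in the spirit of \cite{BGM92}. Its new ingredient is the test function, built on the height of the surface above a cover. This height is transformed as in Kirchhoff's change of unknown inside a thin layer, and linearly outside, so that the slope of the cover appears only in the layer. The geometry of the counterexample is that of Osgood's curve \cite{Osg03}. There we locate the limit of approximate solutions by comparing them in $L^1$ with steady states, as is done for conservation laws with discontinuous flux in \cite{AP05,Can10}.

\subsection{organization of the paper}

Section~\ref{sec_app} introduces non-degenerate problems over Lipschitz beds and gives estimates which do not involve the slope. In Section~\ref{sec_conv} we pass to the limit, which yields existence and compactness with respect to the bed. Section~\ref{sec_comp} contains the $L^1$-contraction principle under \eqref{R} and the verification of \eqref{R}. The counterexample is built in Section~\ref{sec_sharp}, which ends with the main theorem.

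\section{The approximate problems}\label{sec_app}

For $\nu>0$, we set $\Pi_\nu(r)=\min(r^+/\nu,1)$. We will repeatedly use the convexity inequality
\begin{equation}\label{young}
A(\xi)\cdot(\xi-\xi')\ge\tfrac1p\big(|\xi|^p-|\xi'|^p\big).
\end{equation}

\subsection{a chain rule}

All our estimates rely on the following lemma. No regularity in $x$ is required of $H$ or of $\Theta$, but only of their composition.

\begin{lemma}\label{chain}
Let $H,g\in L^1(Q)$ and $F\in L^{p'}(Q)^d$ satisfy $\partial_tH+\dv F=g$ in $\mathcal D'(Q)$. Let $\Theta(x,r)$ be bounded, measurable in $x$, continuous in $r$, and either nondecreasing or nonincreasing in $r$. Let $B$ be a primitive of $\Theta$ in $r$ with $B(\cdot,0)\in L^1(\O)$. Suppose that $\Theta(H):=\Theta(x,H(x,t))$ belongs to $V$. Then
\begin{equation}\label{chain1}
\frac d{dt}\int_\O B(H)=\int_\O\big(F\cdot\nabla\Theta(H)+g\,\Theta(H)\big)\qquad\text{in }\mathcal D'(0,T).
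\end{equation}
If moreover $\Theta$ is nondecreasing and $H$ takes the initial value $H_0\in L^1(\O)$ in the sense of \eqref{weak}, then for a.e.\ $t$,
\begin{equation}\label{chain2}
\int_\O B(H(t))\le\int_\O B(H_0)+\int_0^t\!\!\int_\O\big(F\cdot\nabla\Theta(H)+g\,\Theta(H)\big).
\end{equation}
\end{lemma}

\begin{proof}
Changing the sign of $\Theta$ if necessary, we suppose that $B$ is convex in $r$. Let $0\le\zeta\in C_c^\infty([0,T))$, with $\zeta$ supported in $(0,T)$ if no initial value is given, and let $w=\zeta\Theta(H)$. This function is a limit, in $V$ and boundedly almost everywhere, of smooth compactly supported functions. Hence $\varphi_h(t)=h^{-1}\int_t^{t+h}w$ can be used as a test function for small $h>0$. Setting $H(t)=H_0$ for $t<0$, we obtain
\[
\iint_Q\frac{H(t)-H(t-h)}h\,w=\iint_Q\big(F\cdot\nabla\varphi_h+g\varphi_h\big).
\]
By convexity, $(H(t)-H(t-h))\Theta(H(t))\ge B(H(t))-B(H(t-h))$. Letting $h\to0$ gives
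\[
-\iint_QB(H)\zeta'-\zeta(0)\int_\O B(H_0)\le\iint_Q\zeta\big(F\cdot\nabla\Theta(H)+g\,\Theta(H)\big),
\]
which implies \eqref{chain2}. If $\zeta$ is supported in $(0,T)$, the same computation with $h<0$ gives the opposite inequality, hence \eqref{chain1}.
\end{proof}

\subsection{smoothing the bed and the mobility}

For $n\ge1$, let $b_n(x)=\min_{y\in\overline\O}\big(b(y)+n^{1/(2p)}|x-y|\big)$. Then $b_n\to b$ uniformly on $\overline\O$, $\min b\le b_n\le b$, and $|\nabla b_n|^p\le\sqrt n$. Set
\[
\chi_n=\Pi_{1/n},\qquad k_n(r)=\min\big(\max(r,1/n),\,\bar s-\min b+1\big)^\alpha .
\]
The approximate problem consists in finding $H_n\in V\cap C([0,T];L^2(\O))$ such that
\begin{equation}\label{Pn}\tag{$\mathcal P_n$}
\left\{\begin{array}{l}
\partial_tH_n+\dv q_n=a+\lambda_n,\qquad H_n(0)=H_0,\\
q_n=-k_n(H_n)A(X_n),\qquad X_n=\nabla H_n+\chi_n(H_n)\nabla b_n,\\
\lambda_n=(1-\chi_n(H_n))\,a^- .
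\end{array}\right.
\end{equation}
This problem has a solution. Indeed, replace $H_n$ by a given $v\in L^1(Q)$ in the arguments of $k_n$ and $\chi_n$. The resulting problem is monotone and non-degenerate, and it has a unique solution by the theory of \cite[Chapter 2, \S1]{Lions69} in the space $W^{1,p}_0(\O)\cap L^2(\O)$. This solution is bounded in $V\cap L^\infty(0,T;L^2(\O))$ independently of $v$, so it stays in a compact subset of $L^1(Q)$ by the Aubin--Lions lemma. Testing the difference of two equations with the difference of their solutions shows that it depends continuously on $v$. Schauder's theorem then applies.

\subsection{estimates independent of the slope}

\begin{proposition}\label{apriori}
Let $H_n$ solve \eqref{Pn} and let $s_n=b_n+H_n$. Then $H_n\ge0$, $s_n\le\bar s+1/n$ and $\int_\O H_n(t)\le M$. On $\{H_n>1/n\}$, one has $\lambda_n=0$ and $q_n=-H_n^\alpha A(\nabla s_n)$. Moreover, for all $k<l$,
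\begin{equation}\label{level_n}
\iint_{\{k<s_n<l,\ H_n>1/n\}}H_n^\alpha|\nabla s_n|^p\le M(l-k)+\frac{|Q|}{\sqrt n},
\qquad
\iint_{\{H_n\le1/n\}}|q_n|^{p'}\le Cn^{-\theta},
\end{equation}
where $C$ does not depend on $n$.
\end{proposition}

\begin{proof}
Take first $\Theta(r)=-\Pi_1(-r)$ in \eqref{chain2}. On $\{H_n<0\}$, one has $X_n=\nabla H_n$ and $a+\lambda_n=a^+$, so the last integral is nonpositive. Thus $H_n\ge0$.

Next apply \eqref{chain2} to $H_n-t\|a\|_\infty$, whose source is nonpositive, with
\[
\Theta(x,r)=\Pi_1\big(b_n(x)+r-\max b-\|H_0\|_\infty-1/n\big).
\]
Where this test function is positive, $H_n>1/n$ and $X_n=\nabla s_n$, so the flux term is nonpositive too. This gives $s_n\le\bar s+1/n$. The upper truncation in $k_n$ is therefore inactive, and the assertion on $\{H_n>1/n\}$ follows.

Since $\nabla H_n=X_n-\chi_n(H_n)\nabla b_n$ and $\chi_n(H_n)\le nH_n$, inequality \eqref{young} yields, for $\nu\le1/n$,
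\begin{equation}\label{margin}
q_n\cdot\nabla\Pi_\nu(H_n)\le C_n\nu^{p-1}.
\end{equation}
Choosing $\Theta=\Pi_\nu$ and letting $\nu\to0$ gives the bound on the mass.

Finally, choose $\Theta(x,r)=\Pi_\nu(r)\,\Pi_{l-k}(b_n(x)+r-k)$, whose primitive vanishing at $0$ satisfies $0\le B\le r$ for $r\ge0$. Using \eqref{margin} and letting $\nu\to0$, we get
\[
-\iint_{\{k<s_n<l,\ H_n>0\}}q_n\cdot\nabla s_n\le M(l-k).
\]
On $\{0<H_n\le1/n\}$, one has $\nabla s_n=X_n+(1-\chi_n(H_n))\nabla b_n$, and \eqref{young} gives
\[
-q_n\cdot\nabla s_n\ge\tfrac1p\,n^{-\alpha}\big(|X_n|^p-\sqrt n\big).
\]
As $\alpha\ge1$, this proves the first estimate in \eqref{level_n}. Taking for $(k,l)$ a fixed interval containing the range of $s_n$, and noting that $X_n=0$ a.e.\ on $\{H_n=0\}$, we also obtain
$\iint_{\{H_n\le1/n\}}|X_n|^p\le Cn^\alpha$. On this set $|q_n|^{p'}=n^{-\alpha-\theta}|X_n|^p$, whence the second estimate.
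\end{proof}

\section{Convergence toward an admissible solution}\label{sec_conv}

The same argument gives existence and compactness with respect to the bed.

\begin{proposition}\label{compact}
Let $(b_n,H_n)$ be either the sequence of Section~\ref{sec_app}, or a sequence of continuous beds converging uniformly to $b$ together with admissible solutions for the data $(H_0,a)$. Then a subsequence of $(H_n)$ converges in $L^1(Q)$ to an admissible solution over $b$.
\end{proposition}

\begin{proof}
Let $r_n=1/n$ in the first case and $r_n=0$ in the second. In both cases, $H_n$ is uniformly bounded, the law \eqref{flux} holds on $\{H_n>r_n\}$, and the integral of $H_n^\alpha|\nabla s_n|^p$ over this set is bounded. There we have $|q_n|^{p'}=H_n^\theta\,H_n^\alpha|\nabla s_n|^p$. Thus $q_n$ is bounded in $L^{p'}(Q)^d$, and
\begin{equation}\label{thin}
\limsup_{n\to\infty}\iint_{\{H_n\le r\}}|q_n|^{p'}\le Cr^\theta\qquad\text{for all }r>0 .
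\end{equation}

\emph{Convergence of the thickness.}
Let $\psi$ be a cover of $b$. For large $n$, one has $\psi-b_n\ge c>r_n$, with $c$ independent of $n$. Hence $u_n=(s_n-\psi)^+$ is bounded in $V$. Extend $H_n$ and $u_n$ by $0$ outside $\O$, and let $\varrho_h$ be a mollifier in $x$. Since $|H_n-u_n|\le\|\psi-b_n\|_\infty$,
\[
\limsup_{n\to\infty}\|H_n-\varrho_h*H_n\|_{L^1(Q)}\le2|Q|\,\|\psi-b\|_\infty+C_\psi h .
\]
The right-hand side is made arbitrarily small by choosing first $\psi$, then $h$. For an open set $\O'\Subset\O$ and a fixed small $h$, the equation shows that $\varrho_h*H_n$ is bounded in $W^{1,1}(\O'\times(0,T))$. Being uniformly bounded, $(H_n)$ is therefore relatively compact in $L^1(Q)$. Along a subsequence, $H_n\to H$ a.e., and for every cover, $u_n$ converges to $u=(s-\psi)^+$ a.e.\ and weakly in $V$.

\emph{Convergence of the gradients.}
Fix a cover $\psi$, on which the constants of this step may depend. Set
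\[
z_n=\tfrac12u_n^2,\qquad P_n=\1_{\{u_n>0\}}\nabla s_n,\qquad\kappa_n=u_nH_n^\alpha=u_n(u_n+\psi-b_n)^\alpha .
\]
The sequence $P_n$ is bounded in $L^p(Q)^d$. Apply \eqref{chain1} with $\Theta(x,r)=\varphi(x)(b_n(x)+r-\psi(x))^+$, truncated for large $r$, where $0\le\varphi\in C_c^\infty(\O)$. We get
\[
\partial_tz_n-\dv\big(\kappa_nA(P_n)\big)=q_n\cdot\nabla u_n+(a+\lambda_n)u_n\qquad\text{in }\mathcal D'(Q),
\]
and the right-hand side is bounded in $L^1(Q)$. Now apply \eqref{chain1} to $z_n-z_j$, with $\Theta(r)=\max(-\nu,\min(r,\nu))$ and $0<\nu\le1$. Since $|\Theta|\le\nu$ and $|B(z_n-z_j)|\le C\nu$,
\[
\iint_{\{|z_n-z_j|<\nu\}}\big(\kappa_nA(P_n)-\kappa_jA(P_j)\big)\cdot\big(u_n(P_n-\nabla\psi)-u_j(P_j-\nabla\psi)\big)\le C\nu .
\]
On the domain of integration, $|u_n-u_j|\le\sqrt{2\nu}$ and $|\kappa_n-\kappa_j|\le C(\sqrt\nu+\|b_n-b_j\|_\infty)$. Consequently
\[
\limsup_{n,j\to\infty}\iint_{\{|z_n-z_j|<\nu\}}u_n\kappa_n\big(A(P_n)-A(P_j)\big)\cdot(P_n-P_j)\le C\sqrt\nu .
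\]
The measure of $\{|z_n-z_j|\ge\nu\}$ tends to $0$ and $\nu$ is arbitrary, so this nonnegative integrand tends to $0$ in measure. On $\{u>0\}$, the factor $u_n\kappa_n$ has a positive limit. By the strict monotonicity of $A$ and the $L^p$ bound, $(P_n)$ is a Cauchy sequence in measure on $\{u>0\}$. Its limit there is $\nabla s$, because $\nabla u_n$ converges weakly to $\nabla u$.

\emph{Passage to the limit.}
Using a sequence of covers converging to $b$ and a diagonal extraction, we obtain $\nabla s_n\to\nabla s$ and $q_n\to q$ a.e.\ on $\{H>0\}$. By \eqref{thin}, $q_n\to0$ in measure on $\{H=0\}$. Thus $q\in L^{p'}(Q)^d$ and $q_n\to q$ in $L^1(Q)^d$. A subsequence of $\lambda_n$ converges weakly-$\star$ to some $\lambda$ with $0\le\lambda\le a^-$, and $\lambda H=0$ because $\lambda_nH_n\le r_n\|a\|_\infty$. This gives \eqref{weak}. The bounds on $s$ and on the mass are preserved, and \eqref{level} follows from Fatou's lemma.
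\end{proof}

\section{Comparison of weak solutions}\label{sec_comp}

The weak solutions considered in this section need not be admissible. We write $\xi=H^\theta\nabla s$, so that
\[
q=-A(\xi),\qquad|\xi|^p=H^\theta\,H^\alpha|\nabla s|^p .
\]

\subsection{the initial trace and the dissipation in thin layers}

\begin{lemma}\label{trace}
Every weak solution satisfies $H(t)\to H_0$ in $L^2(\O)$ as $t\to0$ outside a negligible set.
\end{lemma}

\begin{proof}
Weak convergence follows from \eqref{weak}. Let $\psi\le b+\eps$ be a cover, and use \eqref{chain2} with $\Theta=(b+r-\psi)^+$, truncated for large $r$. We get
$\limsup_{t\to0}\|(s(t)-\psi)^+\|_{L^2}\le\|H_0\|_{L^2}$. Since $H\le(s-\psi)^++\eps$ and $\eps$ is arbitrary, $\limsup_{t\to0}\|H(t)\|_{L^2}\le\|H_0\|_{L^2}$, and the convergence is strong.
\end{proof}

\begin{lemma}\label{layer}
Assume \eqref{R} and let $H$ be a weak solution. There exists $C$ such that, for all $r>0$,
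\begin{equation}\label{layers}
\iint_{\{H\le r\}}|\xi|^p\le Cr^\beta,\qquad\iint_{\{H>r\}}H^{-\theta-2}|\xi|^p\le\frac Cr .
\end{equation}
\end{lemma}

\begin{proof}
Both estimates follow by summation over dyadic layers from
\begin{equation}\label{onelayer}
\iint_{\{r<H\le2r\}}H^\alpha|\nabla s|^p\le Cr .
\end{equation}
To prove \eqref{onelayer}, we may suppose $r\le\|H\|_\infty$. Let $\psi=\psi_{\min(r,1)}$ and $Z=\{0<s-\psi<3r\}$. Then $Z$ contains $\{r<H\le2r\}$, and $H\le4r$ on $Z$. The test function $\Pi_{3r}(s-\psi)$ vanishes where $\lambda\ne0$, so \eqref{chain2} gives
\[
\iint_ZH^\alpha A(\nabla s)\cdot(\nabla s-\nabla\psi)\le3rM .
\]
By \eqref{young} and \eqref{R},
\[
\iint_ZH^\alpha|\nabla s|^p\le3prM+T(4r)^\alpha\int_\O|\nabla\psi|^p\le Cr .\qedhere
\]
\end{proof}

\subsection{the $L^1$-contraction principle}

We need to know how much monotonicity is lost when one of the two gradients is multiplied by a factor close to $1$.

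\begin{lemma}\label{quad}
Let $R\ge1$. There exists $C=C(p,R)$ such that, for $\mu\in[1/R,R]$ and $\xi,\xi'\in\R^d$,
\[
\big(A(\xi)-A(\xi')\big)\cdot(\mu\xi-\xi')\ge-C(\mu-1)^2|\xi'|^p .
\]
\end{lemma}

\begin{proof}
Expanding and using $\xi\cdot\xi'\le|\xi||\xi'|$, we bound the left-hand side from below by
\[
\big(|\xi|^{p-1}-|\xi'|^{p-1}\big)\big(\mu|\xi|-|\xi'|\big).
\]
This product is negative only if $|\xi|$ lies between $|\xi'|$ and $|\xi'|/\mu$. The two factors are then bounded in absolute value by $C|\mu-1||\xi'|^{p-1}$ and $|\mu-1||\xi'|$.
\end{proof}

\begin{proposition}\label{contraction}
Assume \eqref{R}. Let $H_1,H_2$ be weak solutions over $b$, with data $(H_{0,1},a_1)$ and $(H_{0,2},a_2)$. Then, for a.e.\ $t$,
\begin{equation}\label{L1}
\int_\O(H_1(t)-H_2(t))^+\le\int_\O(H_{0,1}-H_{0,2})^++\int_0^t\!\!\int_\O(a_1-a_2)^+ .
\end{equation}
If $a_2=0$ and $H_2$ does not depend on time, the last integrand can be replaced by $a_1\1_{\{H_1>H_2\}}$.
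\end{proposition}

\begin{proof}
\emph{The test function.}
We use three parameters $D\in(0,1]$, $\sigma\in(0,1/2]$ and $L\ge2^{\theta+1}$. The constants $C$ below do not depend on them. Set
\[
\eps=\sigma^2D,\qquad\psi=\psi_\eps,\qquad\eta=\frac{D^\beta}L,\qquad\Phi(u)=\int_0^{u^+}\min(r,D)^\theta\,dr,
\]
and
\[
\Theta(x,r_1,r_2)=\Pi_\eta\Big(\Phi\big(b(x)+r_1-\psi(x)\big)-\Phi\big(b(x)+r_2-\psi(x)\big)\Big).
\]
This function is nondecreasing in $r_1$, nonincreasing in $r_2$, and vanishes if $r_1\le r_2$. If $r_1>r_2\ge0$, the argument of $\Pi_\eta$ is at least $D^\theta(r_1-r_2-2D)$. Therefore
\begin{equation}\label{sign}
\Theta(x,r_1,r_2)\to\1_{\{r_1>r_2\}}\quad\text{as }D\to0,\qquad\text{for all }r_1,r_2\ge0 .
\end{equation}

From now on, quantities with index $1$ are evaluated at $(x,t)$, those with index $2$ at $(x,t')$, and $\Theta$ stands for $\Theta(x,H_1,H_2)$. Triple integrals are taken over $\O\times(0,T)^2$. Let
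\[
u_i=(s_i-\psi)^+,\qquad B_1=\int_{H_2}^{H_1}\Theta(x,r,H_2)\,dr,\qquad B_2=\int_{H_2}^{H_1}\Theta(x,H_1,r)\,dr .
\]
Since $\Phi(u_i)\in V$, we can apply \eqref{chain1} to $H_1$ for a.e.\ fixed $t'$, and to $H_2$ for a.e.\ fixed $t$. Note that $\lambda_1\Theta=0$ and $\lambda_2\Theta\ge0$. Combining the two identities, we obtain for $0\le\zeta\in C_c^\infty((0,T)^2)$
\begin{equation}\label{doubled}
-\iiint\big(B_1\partial_t\zeta+B_2\partial_{t'}\zeta\big)+\iiint\zeta I\le\iiint\zeta(a_1-a_2)\Theta,
\end{equation}
where $I=\big(A(\xi_1)-A(\xi_2)\big)\cdot\nabla\Theta$. We claim that, with $\kappa=\min(1,\beta/p)$,
\begin{equation}\label{claim}
\limsup_{D\to0}\iiint I^-\le C\Big(L\sigma^\kappa+\frac1L\Big).
\end{equation}

We have $H_i-\eps\le u_i\le H_i$. Put $c_i=\Phi'(u_i)/H_i^\theta\in[0,1]$, with $c_i=0$ where $H_i=0$. Then $\nabla\Phi(u_i)=c_i\xi_i-\Phi'(u_i)\nabla\psi$. With $Z=\{0<\Phi(u_1)-\Phi(u_2)<\eta\}$, we get $I=I_1+I_2$, where
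\begin{align*}
I_1&=\eta^{-1}\1_Z\big(A(\xi_1)-A(\xi_2)\big)\cdot(c_1\xi_1-c_2\xi_2),\\
I_2&=-\eta^{-1}\1_Z\big(\Phi'(u_1)-\Phi'(u_2)\big)\big(A(\xi_1)-A(\xi_2)\big)\cdot\nabla\psi .
\end{align*}
Since $\Phi'\ge(D/2)^\theta$ on $[D/2,\infty)$,
\begin{equation}\label{onZ}
u_2<u_1\le\max(u_2,D/2)+w\quad\text{on }Z,\qquad\text{where }w=\frac{2^\theta D}L\le\frac D2 .
\end{equation}

\emph{The term containing the slope of the cover.}
The function $\Phi'$ is constant on $[D,\infty)$, so $I_2$ vanishes unless $u_2<D$. In that case \eqref{onZ} gives $H_1,H_2\le2D$. Recall that $\xi_i=0$ on $\{H_i=0\}$. By H\"older's inequality and \eqref{layers},
\[
\iiint|I_2|\le\frac{TD^\theta}\eta\sum_{i=1,2}\iint_{\{0<H_i\le2D\}}|\xi_i|^{p-1}|\nabla\psi|
\le CLD^{\beta/p'-1}\sum_{i=1,2}\Big(\iint_{\{0<H_i\le2D\}}|\nabla\psi|^p\Big)^{1/p}.
\]
Since $\beta/p'-1=(\alpha-1)/p$, the right-hand side equals
\[
CL\sigma^{-2(\alpha-1)/p}\sum_{i=1,2}\Big(\iint_{\{0<H_i\le2D\}}G_\eps\Big)^{1/p}.
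\]
The measure of $\{0<H_i\le2D\}$ tends to $0$ with $D$. By the equi-integrability in \eqref{R}, $\iiint|I_2|\to0$ as $D\to0$, for fixed $\sigma$ and $L$.

\emph{The term $I_1$ inside the layer.}
On $Z'=Z\cap\{u_2\le D/2\}$, we have $u_i\le D$ and $H_i\le2D$. Thus $c_i=(u_i/H_i)^\theta$ where $H_i>0$, and $1-c_i\le C\sigma$ where $H_i>\sigma D$. Applying \eqref{layers} with $r=\sigma D$ and $r=2D$ gives
\[
\iiint_{Z'}|\xi_i|^p\le CD^\beta,\qquad\iiint_{Z'}(1-c_i)^p|\xi_i|^p\le C(\sigma^\beta+\sigma^p)D^\beta .
\]
As $A$ is monotone,
\[
I_1^-\le\eta^{-1}\big(|\xi_1|^{p-1}+|\xi_2|^{p-1}\big)\big((1-c_1)|\xi_1|+(1-c_2)|\xi_2|\big).
\]
H\"older's inequality then yields $\iiint_{Z'}I_1^-\le C\eta^{-1}D^\beta\sigma^\kappa=CL\sigma^\kappa$.

\emph{The term $I_1$ outside the layer.}
On $Z''=Z\cap\{u_2>D/2\}$, we have $0<H_1-H_2=u_1-u_2\le w$ and $D/2<H_2\le2u_2$. The ratios $H_1/H_2$ and $\min(u_1,D)/\min(u_2,D)$ both lie in $[1,1+2w/H_2]\subset[1,3]$. Hence
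\[
3^{-\theta}\le\frac{c_1}{c_2}\le3^\theta,\qquad\Big|\frac{c_1}{c_2}-1\Big|\le\frac{Cw}{H_2},\qquad c_2\le\frac{D^\theta}{H_2^\theta}.
\]
Lemma~\ref{quad} and the second estimate in \eqref{layers} give
\[
\iiint_{Z''}I_1^-\le\frac{CD^\theta w^2}\eta\iint_{\{H_2>D/2\}}H_2^{-\theta-2}|\xi_2|^p\le\frac{CD^{\theta-1}w^2}\eta\le\frac CL .
\]
This completes the proof of \eqref{claim}.

\emph{Conclusion.}
By \eqref{sign}, $B_1$ and $B_2$ converge boundedly to $(H_1-H_2)^+$ as $D\to0$. In \eqref{doubled}, we let $D\to0$, then $\sigma\to0$, then $L\to\infty$. We obtain
\[
-\iiint(H_1-H_2)^+(\partial_t\zeta+\partial_{t'}\zeta)\le\iiint\zeta\,(a_1-a_2)\1_{\{H_1>H_2\}}\le\iiint\zeta\,(a_1-a_2)^+ .
\]
Take $\zeta(t,t')=\zeta_0(t)\varrho_h(t-t')$, where $\varrho_h$ is now a mollifier in time, and let $h\to0$. This gives
\[
\frac d{dt}\int_\O(H_1-H_2)^+\le\int_\O(a_1-a_2)^+\qquad\text{in }\mathcal D'(0,T),
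\]
and \eqref{L1} follows from Lemma~\ref{trace}. If $a_2=0$ and $H_2$ is steady, then $(a_1-a_2)\1_{\{H_1>H_2\}}$ does not depend on $t'$, and we keep it in place of $(a_1-a_2)^+$.
\end{proof}

\subsection{some beds fulfilling \eqref{R}}

\begin{lemma}\label{holder}
Every $b\in C^{0,\gs}(\overline\O)$ satisfies \eqref{R}.
\end{lemma}

\begin{proof}
Extend $b$ to $\R^d$ with the same H\"older constant, and let $\psi_\eps=\varrho_h*b+\eps/2$ with $h=c\,\eps^{1/\gs}$. If $c$ is small, then $b<\psi_\eps\le b+\eps$. Moreover
$|\nabla\psi_\eps|^p\le Ch^{p(\gs-1)}\le C\eps^{1-\alpha}$, so $G_\eps$ is uniformly bounded.
\end{proof}

A fractional Brownian field of index $\gamma\in(0,1)$ is a continuous centered Gaussian field on $\R^d$ with $\mathbb E|b(x)-b(y)|^2=c|x-y|^{2\gamma}$. It is locally H\"older continuous with every exponent less than $\gamma$, but not with exponent $\gamma$. Lemma~\ref{holder} therefore applies if $\gamma>\gs$. In the critical case we use instead its Besov regularity (see \cite{CKR93} for $d=1$), of which we include a short proof.

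\begin{lemma}\label{brown}
If $\gs<1$, a fractional Brownian field of index $\gs$ satisfies \eqref{R} almost surely.
\end{lemma}

\begin{proof}
Write $\gamma=\gs$ and $\omega_j(x)=2^{j\gamma}\max_{|y-x|\le2^{-j}}|b(y)-b(x)|$ for $j\ge0$. We first show that, almost surely,
\begin{equation}\label{besov}
\sup_j\|\omega_j\|_{L^r(\O)}<\infty\qquad\text{for every integer }r\ge2 .
\end{equation}
By scaling, the law of $\omega_j(x)$ depends neither on $j$ nor on $x$, so $\mathbb E\|\omega_j\|_{L^r}$ is bounded. The norm $\|\omega_j\|_{L^r}$ is the supremum of the centered Gaussian variables
\[
2^{j\gamma}\int_\O f(x)\big(b(y(x))-b(x)\big)\,dx,\qquad\|f\|_{L^{r'}}\le1,\quad|y(x)-x|\le2^{-j}.
\]
The covariance of two normalized increments based at $x$ and $x'$ is at most $C(1+2^j|x-x'|)^{2\gamma-2}$ in absolute value. This follows from the Cauchy--Schwarz inequality if $|x-x'|\le2^{2-j}$, and otherwise from the bound on the second derivatives of $|\cdot|^{2\gamma}$. By Young's inequality for convolutions, the variances of the above variables are at most
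\[
C\big\|(1+2^j|\cdot|)^{2\gamma-2}\big\|_{L^{r/2}(\O-\O)}\le C2^{-cj}
\]
for some $c>0$. The supremum of centered Gaussian variables with variances at most $v$ exceeds its mean by $1$ with probability at most $e^{-1/(2v)}$ \cite[Chapter 7]{Led01}. The Borel--Cantelli lemma gives \eqref{besov}.

Let $b^{(j)}=\varrho_{2^{-j}}*b$ and $\Delta_j=b^{(j+1)}-b^{(j)}$. Then
\[
|\Delta_j|\le2^{1-j\gamma}\omega_j,\qquad|\nabla b^{(j)}|+|\nabla\Delta_j|\le C2^{j(1-\gamma)}\omega_j .
\]
Given $\eps\in(0,1]$, choose $J$ with $2^{-\gamma(J+1)}<\eps\le2^{-\gamma J}$. For $j\ge J$, let $\eps_j=c_0\eps2^{-\gamma(j-J)/2}$, where $c_0$ is such that $\sum_{j\ge J}\eps_j=\eps/4$. Define
\[
\psi_\eps=\frac\eps2+b^{(J)}+\sum_{j\ge J}\operatorname{sign}(\Delta_j)\,\big(|\Delta_j|-\eps_j\big)^+ .
\]
On a ball containing $\overline\O$ the sum is finite, since $b$ is H\"older continuous there with an exponent larger than $\gamma/2$. Thus $\psi_\eps$ is Lipschitz continuous, and $\eps/4\le\psi_\eps-b\le3\eps/4$. Where $|\Delta_j|>\eps_j$, one has $2^{j-J}\le C\omega_j^{2/\gamma}$. Therefore
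\[
|\nabla\psi_\eps|\le C2^{J(1-\gamma)}\Big(\omega_J+\sum_{j\ge J}2^{-\gamma(j-J)}\omega_j^{1+2/\gamma}\Big).
\]
Since $2^{J(1-\gamma)p}\le\eps^{1-\alpha}$, \eqref{besov} shows that $G_\eps$ is bounded in $L^2(\O)$.
\end{proof}

\section{Sharpness of the exponent}\label{sec_sharp}

In this section $d\ge2$, $T=1$, $H_0=0$ and $a\equiv1$. We carve into a plateau two disjoint networks of valleys, each of which reaches every point of a Cantor set of large measure. Either network is able to drain this set, and an arbitrarily small change of the bed decides which one does.

\subsection{two interlaced networks of valleys}

For $0<\tau<1/20$, set
\[
w_n=\frac{\tau\,2^{-n}}{(n+1)^2},\qquad\ell_0=1,\qquad\ell_{n+1}=\frac{\ell_n-5w_n}2,
\]
so that $1-10\tau\le2^n\ell_n\le1$. The square of generation $0$ is $[0,1]^2$. Let $S$ be a square of generation $n$. We write $\ell=\ell_n$, $\ell'=\ell_{n+1}$, $w=w_n$, and translate the coordinates so that $S=[0,\ell]^2$. The four children of $S$ are the closed squares of side $\ell'$ whose lower left corners are the points of $\{w,\ell'+4w\}^2$. They lie at distance $w$ from $\partial S$, and at distance at least $3w$ from each other.

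Let $K_n$ be the union of the $4^n$ squares of generation $n$, and $K=\bigcap_nK_n$. Then $|K|\ge(1-10\tau)^2$. We set
\[
\O=(-\tau,1+\tau)^d,\qquad E=K\times[0,1]^{d-2},
\]
and we fix $\tau$ so small that $|\O\setminus E|\le1/10$. In particular $|E|\ge9/10$.

In the above coordinates, let $\Gamma^+(S)$ be the union of the sets
\[
\{0\}\times[\ell'+2w,\ell],\qquad[0,\ell'+4w]\times\{\ell'+2w,\ \ell\},\qquad
\{w,\ \ell'+4w\}\times\big([\ell'+w,\ell'+2w]\cup[\ell-w,\ell]\big).
\]
It consists of a part of the left side of $S$, two horizontal bars, and four short vertical stubs. It joins the upper left corner $y_S$ of $S$ to the upper left corner of each child by a path made of at most three segments, and it meets the children only at these corners. Let $\Gamma^-(S)$ be the image of $\Gamma^+(S)$ under the symmetry about the center of $S$.

\begin{lemma}\label{geom}
If $S$ and $S'$ have generations $n\le n'$, then $\dist(\Gamma^\pm(S),\Gamma^\mp(S'))\ge w_{n+1}$. Moreover $\dist(\Gamma^\pm(S),K_{n+2})\ge w_{n+1}$.
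\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $\Gamma^+(S)$. Suppose first that $S'=S$. The left side of $S$ is at distance at least $w$ from $\Gamma^-(S)$, and so is the right side from $\Gamma^+(S)$. The remaining points of $\Gamma^+(S)$ have their ordinate in $[\ell'+w,\ell'+2w]\cup[\ell-w,\ell]$, and those of $\Gamma^-(S)$ have it in $[0,w]\cup[\ell'+3w,\ell'+4w]$. Since $\ell'\ge w$, the distance is at least $w$.

Suppose next that $S'$ is contained in a child $S_1$ of $S$. Then $\Gamma^-(S')$ lies in $S_1$, at least $w_{n+1}$ below its top side. The stub ending at $y_{S_1}$ lies above that side, and the rest of $\Gamma^+(S)$ is at distance at least $w$ from $S_1$. If $S'\not\subset S$, then $\dist(S,S')\ge3w_{n-1}$.

Finally, $\Gamma^+(S)$ does not meet the interior of $K_{n+1}$, while $K_{n+2}$ is at distance $w_{n+1}$ from the complement of this interior.
\end{proof}

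Let $\rho_n=w_{n+1}/5$. Given $\Lambda\ge1$, to be chosen large, we define
\[
\delta_n=\big(2^{-n}(n+1)^4\big)^{\gs},\qquad h_n=\Lambda\sum_{j\ge n}\delta_j,
\]
so that $\Lambda\delta_n\le h_n\le C\Lambda\delta_n$. The valley of generation $n$ along a compact set $\Gamma\subset\R^2$ has the depth
\[
v_n[\Gamma](y)=2h_n\,\Pi_1\Big(2-\frac{\dist(y,\Gamma)}{\rho_n}\Big).
\]
It equals $2h_n$ within distance $\rho_n$ of $\Gamma$, and vanishes beyond distance $2\rho_n$. Let $v_N^\pm$ be the maximum of the functions $v_n[\Gamma^\pm(S)]$ over all squares $S$ of generation $n<N$, and let $v^\pm=\sup_Nv_N^\pm$. By Lemma~\ref{geom},
\begin{equation}\label{disjoint}
\min(v^+,v^-)=0 .
\end{equation}

We write $x=(y,z)\in\R^2\times\R^{d-2}$. Let $\vartheta(z)\in[0,1]$ be smooth, equal to $1$ on $[0,1]^{d-2}$ and compactly supported in $(-\tau,1+\tau)^{d-2}$, with $\vartheta=1$ if $d=2$. The bed and its approximations are, for $N\ge2$,
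\begin{equation}\label{bed}
b=-\vartheta\,(v^++v^-),\qquad b_N=-\overline H_N-\vartheta\,v_{N-1}^-,\qquad\text{where }\overline H_N=\vartheta\max\big(v_N^+,\,v_N[K_N]\big).
\end{equation}
In $b_N$, each square of generation $N$ has been hollowed out and connected to the first network only.

The functions $b_N$ are Lipschitz continuous and supported in a fixed compact subset of $\O$. As $h_N\to0$, we have $b_N\to b$ and $\overline H_N\to\vartheta v^+$ uniformly. For $\gamma<\gs$, the $C^{0,\gamma}$ seminorm of $v_n[\Gamma]$ is at most $2h_n\rho_n^{-\gamma}$, which is bounded in $n$. Such a bound is preserved by taking suprema. Hence $b\in C^{0,\gamma}(\overline\O)$ and, by interpolation, $b_N\to b$ in $C^{0,\gamma}(\overline\O)$, for every $\gamma<\gs$.

\subsection{a drainage estimate}

Let $H_N$ be the admissible solution over $b_N$, and $s_N=b_N+H_N$. Here $M=|\O|$. We show that the surface rarely rises above the plateau on $E$.

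\begin{lemma}\label{drain}
There exists $C_0$, independent of $N$ and $\Lambda$, such that
\[
\big|\{(x,t)\in E\times(0,1)\ :\ s_N(x,t)>0\}\big|\le C_0/\Lambda .
\]
\end{lemma}

\begin{proof}
For a square $S$ of generation $n\le N$, let $U(S)$ be the open $\rho_n$-neighborhood of $\Gamma^+(S)$ if $n<N$, and of $S$ if $n=N$. For fixed $n$ these sets are disjoint. Let $U_n$ be their union, and $W_n=U_n\times[0,1]^{d-2}\times(0,1)$. Define
\[
f_n=\Pi_{\Lambda\delta_n}(s_N+h_n),\qquad F_n(y)=\int_0^1\!\!\int_{[0,1]^{d-2}}f_n(y,z,t)\,dz\,dt .
\]
The function $f_n$ vanishes where $s_N\le-h_n$ and equals $1$ where $s_N\ge-h_{n+1}$. Thus $F_{n+1}\le F_n$, and it suffices to bound $\int_KF_N$.

On $W_n$ we have $b_N\le-2h_n$. The cover $\max(-h_n,b_N+h_n/2)$ equals $-h_n$ there, so $f_n$ has a gradient in $L^p(W_n)$. Moreover $H_N\ge h_n\ge\Lambda\delta_n$ on $W_n\cap\{f_n>0\}$. Estimate \eqref{level} with $(k,l)=(-h_n,-h_{n+1})$ gives
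\[
\iint_{W_n}|\nabla f_n|^p\le M(\Lambda\delta_n)^{1-\alpha-p}=M(\Lambda\delta_n)^{-p/\gs}.
\]
By H\"older's inequality, and since $\gs\le1$,
\[
\int_{U_n}|\nabla F_n|\le C(\Lambda\delta_n)^{-1/\gs}\le\frac{C\,2^n}{\Lambda(n+1)^4}.
\]
In view of the definition of $\rho_n$, this means that
\begin{equation}\label{step}
\frac{4^{-n}}{\rho_n}\int_{U_n}|\nabla F_n|\le\frac C{\Lambda(n+1)^2}.
\end{equation}

Denote by $\langle F\rangle_{y,\rho}$ the mean value of $F$ on the disc of center $y$ and radius $\rho$. Suppose that $y$ and $y'$ are joined by at most three segments whose $\rho$-neighborhood lies in an open set $U$, and that $\rho/8\le\rho'\le\rho$. Then, for $F\in W^{1,1}(U)$,
\begin{equation}\label{discs}
\big|\langle F\rangle_{y',\rho'}-\langle F\rangle_{y,\rho}\big|\le\frac C\rho\int_U|\nabla F| .
\end{equation}
Indeed, moving the center along a segment changes the mean by at most $2\rho(\pi\rho^2)^{-1}\int_U|\nabla F|$, and the change of radius is controlled by Poincar\'e's inequality.

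For $S$ of generation $n$, let $e(S)=\langle F_n\rangle_{y_S,\rho_n}$, and let $e_n$ be the average of $e(S)$ over the $4^n$ squares of this generation. If $n<N$ and $S'$ is a child of $S$, then $F_{n+1}\le F_n$ and \eqref{discs} give
\[
e(S')\le e(S)+\frac C{\rho_n}\int_{U(S)}|\nabla F_n| .
\]
By \eqref{step}, $e_{n+1}\le e_n+C\Lambda^{-1}(n+1)^{-2}$. On $W_0$ we have $f_0\le H_N/\Lambda$, so the bound on the mass gives $e_0\le C/\Lambda$. Hence $e_N\le C/\Lambda$.

Finally, let $S$ be of generation $N$. By \eqref{discs}, for every $y\in S$,
\[
\langle F_N\rangle_{y,\rho_N}\le e(S)+\frac C{\rho_N}\int_{U(S)}|\nabla F_N| .
\]
A disc of radius $\rho_N$ centered in $S$ has at least a quarter of its area in $S$, so $\int_SF_N\le4\int_S\langle F_N\rangle_{y,\rho_N}\,dy$. Summing over $S$, and using $|S|\le4^{-N}$ and \eqref{step}, we obtain $\int_{K_N}F_N\le C/\Lambda$.
\end{proof}

\subsection{two distinct limits}

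\begin{proposition}\label{nonunique}
If $\Lambda>12C_0$, problem \eqref{P} with the bed $b$ of \eqref{bed}, $H_0=0$ and $a\equiv1$ has two distinct admissible solutions. Each of them is the limit in $L^1(Q)$ of the solutions over a sequence of Lipschitz beds converging to $b$ in $C^{0,\gamma}(\overline\O)$ for all $\gamma<\gs$.
\end{proposition}

\begin{proof}
By Lemma~\ref{geom}, $v^-_{N-1}$ vanishes on the open set $\{\overline H_N>0\}$, which contains $E$. The surface $b_N+\overline H_N$ is therefore identically $0$ on this set. Thus $\overline H_N$ is a steady weak solution over $b_N$ without source: the first network is filled to the brim, and the second one is dry. On $E$, the inequality $H_N>\overline H_N$ means $s_N>0$. The last assertion of Proposition~\ref{contraction} and Lemma~\ref{drain} give
\begin{equation}\label{upper}
\iint_Q(H_N-\overline H_N)^+\le\big|\{H_N>\overline H_N\}\big|\le\frac1{10}+\frac{C_0}\Lambda .
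\end{equation}

We now check that most of the mass stays in $\O$. Let $\varphi\in C_c^\infty(\O)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ near the support of $b_N$. Since positive constants are covers of $b_N$, we can use \eqref{chain1} with
\[
\Theta(x,r)=\varphi(x)\big(1-\Pi_\nu(b_N(x)+r-\nu)\big),\qquad 0\le B(x,r)\le r\quad(r\ge0).
\]
The term in which $\Pi_\nu$ is differentiated is nonnegative, and $s_N=H_N$ where $\nabla\varphi\ne0$. Hence
\[
q_N\cdot\nabla\Theta(H_N)\ge-|\nabla\varphi|\,|q_N|\,\1_{\{0<H_N<2\nu\}},
\]
and the right-hand side tends to $0$ in $L^1(Q)$ as $\nu\to0$. Moreover $\Theta(H_N)=1$ at the points of $E$ where $s_N\le0$. With Lemma~\ref{drain}, we get $\int_\O H_N(t)\ge t|E|-C_0/\Lambda$ for a.e.\ $t$. Therefore
\begin{equation}\label{lower}
\iint_QH_N\ge\frac9{20}-\frac{C_0}\Lambda .
\end{equation}

By Proposition~\ref{compact}, a subsequence of $(H_N)$ converges in $L^1(Q)$ to an admissible solution $H$ over $b$. The symmetry $y\mapsto(1,1)-y$ exchanges $v^+$ and $v^-$, and leaves $\O$, $b$ and the data unchanged. The image $\tilde H$ of $H$ under this symmetry is thus another admissible solution over $b$, and it is the limit of the solutions over the images of the $b_N$. From \eqref{upper} we get
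\[
\iint_Q(H-\vartheta v^+)^+=\iint_Q(\tilde H-\vartheta v^-)^+\le\frac1{10}+\frac{C_0}\Lambda .
\]
If $H=\tilde H$, then \eqref{disjoint} gives $\iint_QH\le1/5+2C_0/\Lambda$. This contradicts \eqref{lower} when $\Lambda>12C_0$.
\end{proof}

We can now put together the results of the paper.

\begin{theorem}[main result]\label{main}
Assume \eqref{data}, and let $\gs=p/(\alpha+p-1)$.
\begin{enumerate}
\item For every continuous bed, \eqref{P} has an admissible solution.
\item Suppose that $b$ satisfies \eqref{R}. This is the case if $b\in C^{0,\gs}(\overline\O)$, and almost surely if $b$ is a fractional Brownian field with index in $[\gs,1)$. Then \eqref{P} has exactly one weak solution $H$, and the contraction principle \eqref{L1} holds. If continuous beds $b_n$ converge uniformly to $b$, then any admissible solutions $H_n$ over $b_n$ with the same data converge to $H$ in $L^r(Q)$ for all $r<\infty$.
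\item If $d\ge2$, there exist a cube $\O$ and a bed $b\in\bigcap_{\gamma<\gs}C^{0,\gamma}(\overline\O)$ for which \eqref{P}, with $T=1$, $H_0=0$ and $a\equiv1$, has two distinct admissible solutions. For these data and any $\gamma<\gs$, the map $b\mapsto H\in L^1(Q)$ defined on Lipschitz beds has no continuous extension to $C^{0,\gamma}(\overline\O)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first point follows from Proposition~\ref{compact}. In the second one, the examples are given by Lemmas~\ref{holder} and~\ref{brown}, and uniqueness by Proposition~\ref{contraction}. By Proposition~\ref{compact}, every subsequence of $(H_n)$ has a further subsequence converging in $L^1(Q)$ to a weak solution over $b$, which must be $H$. The whole sequence thus converges in $L^1(Q)$, and in $L^r(Q)$ since it is uniformly bounded. The third point is Proposition~\ref{nonunique}.
\end{proof}

\begin{rmk}
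For given data, the admissible solution is unique for a residual set of beds in $C(\overline\O)$. Indeed, the set of beds carrying two admissible solutions at distance at least $1/k$ in $L^1(Q)$ is closed by Proposition~\ref{compact}, and it has empty interior since it contains no Lipschitz bed.
\end{rmk}

\begin{rmk}
The counterexample uses two space dimensions and a positive source. We do not claim that $\gs$ is optimal when $d=1$ or when $a\le0$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ASD08} R.~Alonso, M.~Santillana, and C.~Dawson. On the diffusive wave approximation of the shallow water equations. \emph{European J. Appl. Math.}, 19:575--606, 2008.

\bibitem{AL83} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.}, 183:311--341, 1983.

\bibitem{AP05} E.~Audusse and B.~Perthame. Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 135:253--265, 2005.

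\bibitem{BBGGPV95} Ph.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre, and J.~L. V\'azquez. An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 22:241--273, 1995.

\bibitem{BGM92} L.~Boccardo, T.~Gallou\"et, and F.~Murat. Unicit\'e de la solution de certaines \'equations elliptiques non lin\'eaires. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 315:1159--1164, 1992.

\bibitem{BM92} L.~Boccardo and F.~Murat. Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. \emph{Nonlinear Anal.}, 19:581--597, 1992.

\bibitem{BDV21} V.~B\"ogelein, N.~Dietrich, and M.~Vestberg. Existence of solutions to a diffusive shallow medium equation. arXiv:2001.07942.

\bibitem{Bue24} E.~Bueler. Surface elevation errors in finite element Stokes models for glacier evolution. arXiv:2408.06470.

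\bibitem{CDDSV02} N.~Calvo, J.~I. D\'iaz, J.~Durany, E.~Schiavi, and C.~V\'azquez. On a doubly nonlinear parabolic obstacle problem modelling ice sheet dynamics. \emph{SIAM J. Appl. Math.}, 63:683--707, 2002.

\bibitem{Can10} C.~Canc\`es. Asymptotic behavior of two-phase flows in heterogeneous porous media for capillarity depending only on space. I. Convergence to the optimal entropy solution. \emph{SIAM J. Math. Anal.}, 42:946--971, 2010.

\bibitem{CKR93} Z.~Ciesielski, G.~Kerkyacharian, and B.~Roynette. Quelques espaces fonctionnels associ\'es \`a des processus gaussiens. \emph{Studia Math.}, 107:171--204, 1993.

\bibitem{Jor17} T.~M. Jordan, M.~A. Cooper, D.~M. Schroeder, C.~N. Williams, J.~D. Paden, M.~J. Siegert, and J.~L. Bamber. Self-affine subglacial roughness: consequences for radar scattering and basal water discrimination in northern Greenland. \emph{The Cryosphere}, 11:1247--1264, 2017.

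\bibitem{JB12} G.~Jouvet and E.~Bueler. Steady, shallow ice sheets as obstacle problems: well-posedness and finite element approximation. \emph{SIAM J. Appl. Math.}, 72:1292--1314, 2012.

\bibitem{Led01} M.~Ledoux. \emph{The concentration of measure phenomenon}. American Mathematical Society, 2001.

\bibitem{Lions69} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.

\bibitem{Liu26} R.~Liu. An entropy approach to doubly nonlinear parabolic obstacle problems. arXiv:2608.10666.

\bibitem{Osg03} W.~F. Osgood. A Jordan curve of positive area. \emph{Trans. Amer. Math. Soc.}, 4:107--112, 1903.

\bibitem{Otto96} F.~Otto. $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations. \emph{J. Differential Equations}, 131:20--38, 1996.

\bibitem{PT23} P.~Piersanti and R.~Temam. On the dynamics of shallow ice sheets. Modelling and analysis. arXiv:2203.09097.

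\bibitem{SV18} T.~Singer and M.~Vestberg. Local boundedness of weak solutions to the diffusive wave approximation of the shallow water equations. arXiv:1806.04462.

\end{thebibliography}
\end{document}
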